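\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cka}{\mathscr{C}^{k,\alpha}}
\newcommand{\dl}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ovl}{\overline}
\newcommand{\jbar}{\bar\jmath}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wt}{e^{-\Phi}\,d\lambda}

\begin{document}

\title[Direct images with a Poincar\'e type twist]{A short proof of the curvature formula for direct images with a Poincar\'e type twist}
\author{Claude}
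\date{Autonomous unpublished manuscript}

\subjclass[2020]{32L10, 32G05}
\keywords{$L^2$-metric, curvature of direct images, Poincar\'e type metric}

\begin{abstract}
Let $f:(\X,\DD)\to S$ be a family of smooth log pairs and $\LL$ a relatively positive line bundle whose dual metric is of Poincar\'e type along $\DD$. Naumann showed that the $L^2$-metric on $f_*(K_{\X/S}\otimes\DD\otimes\LL)$ is smooth and computed its curvature. We deduce his formula from a single identity, obtained by integrating by parts. The proof needs no $L^2$-Dolbeault lemma, Hodge decomposition, Green operator or Lie derivatives.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:\X\to S$ be a holomorphic family of compact complex manifolds and $\LL$ a hermitian line bundle on $\X$ that is positive along the fibers. Berndtsson \cite[Theorem 1.2]{Be11} expressed the curvature of $f_*(K_{\X/S}\otimes\LL)$ through the geodesic curvature of $\LL$ and the resolvent $(\Box+1)^{-1}$ of the fiberwise Laplacian. Further derivations of curvature formulas for smooth metrics are given in \cite{LY14,Na21,Va22}. Naumann \cite[Theorem 1]{Na20} extended the formula to metrics with Poincar\'e type singularities along a divisor. His proof uses the $L^2$-Dolbeault lemma of Zucker and Fujiki \cite{Zu79,Fu92} to construct Green operators on the open fibers, and then carries over the Lie derivative calculus of \cite{Sch12,Na21}. Cao, Guenancia and P\u{a}un \cite{CGP22} treat a different class of singular metrics, and they too prove a closed range theorem for this purpose.

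Here we give a proof of Naumann's theorem without this machinery. It starts from two ideas of Berndtsson \cite{Be09}, see also \cite[(2.1) and Lemma 2.1]{Be11}: the curvature can be computed from any representative of a section, and a suitable correction of the representative removes the negative term. In his work the correction is found by Hodge theory, and Liu and Yang \cite{LY14} write it with a Green operator. We take it to be
\[
\dbar^*(\Box+1)^{-1}(A\cup\psi),
\]
where $A$ is the Kodaira-Spencer form and $\psi$ the section. This exists on every complete fiber. That it removes the negative term follows from the curvature identity itself, applied with a representative of the zero section as one argument. This choice and its verification are the contribution of the present note. All integrability questions are settled together by the fact that powers of $\log|z|$ are integrable.

\section{Differential geometric setup and statement of results}

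Let $f:\X\to S$ be a proper holomorphic submersion with connected $n$-dimensional fibers $X_s$, and let $\DD=\sum_a\DD_a$ be a relative simple normal crossing divisor. Put $\X'=\X\setminus\DD$, $D_s=\DD\cap X_s$ and $X'_s=X_s\setminus D_s$. We use \emph{adapted} charts $(z,s)$, in which $f(z,s)=s$ and $\DD=\{z^1\cdots z^r=0\}$. The coordinates $s^1,\dots,s^m$ on the base are fixed throughout. Greek indices refer to $z$, the indices $i,j$ to $s$, and $I,J$ to all $n+m$ coordinates. Repeated indices are summed.

Let $\LL$ be a line bundle on $\X$ with a metric $h$ that is smooth on $\X'$. Write
\[
\omega_{\X'}=-\mi\dl\dbar\log h,\qquad \omega_s=\omega_{\X'}|_{X'_s},\qquad \K=K_{\X/S}\otimes\DD\otimes\LL,
\]
and denote the hermitian matrix of $\omega_{\X'}$ by $(g_{I\bar J})$. The assumptions are those of \cite{Na20}:
\begin{itemize}
\item[(a)] We have $h=e^{-u}\,h_0\prod_a\|\sigma_a\|^2\log^2\|\sigma_a\|^2$. Here $h_0$ is a smooth metric on $\LL$, and $\|\sigma_a\|<1$ is a smooth norm of the canonical section of $\DD_a$.
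\item[(b)] Locally over $S$, identify the pairs $(X_s,D_s)$ by a $C^\infty$ trivialisation. Then $s\mapsto u|_{X'_s}$ is a smooth map into the H\"older space $\Cka$ defined by quasi-coordinates \cite{Kob84}, where $k\ge4$.
\item[(c)] Each $\omega_s$ is a K\"ahler form that is quasi-isometric in adapted charts to
\[
\sum_{\alpha\le r}\frac{\mi\,dz^\alpha\wedge d\bar z^\alpha}{|z^\alpha|^2\log^2|z^\alpha|^2}+\sum_{\alpha>r}\mi\,dz^\alpha\wedge d\bar z^\alpha .
\]
In particular it is complete.
\item[(d)] The dimension of $E_s=H^0(X_s,\K|_{X_s})$ is constant.
\end{itemize}

By (d) and Grauert's theorem, $E=f_*\K=f_*(\Omega^n(\log\DD)_{\X/S}(\LL))$ is a vector bundle with fibers $E_s$. We write $\ip{\cdot}{\cdot}$ for the $L^2$-product of $\LL$-valued forms on $X'_s$, taken with respect to $h$, $\omega_s$ and $dV=\omega_s^n/n!$. In a local holomorphic frame $\{\psi^k\}$ of $E$, the $L^2$-metric is $H^{\bar lk}=\ip{\psi^k}{\psi^l}$.

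As in \cite{Sch12}, the horizontal lifts, the Kodaira-Spencer forms and the geodesic curvature are
\[
v_i=\dl_i+a_i^\alpha\dl_\alpha,\qquad A_i=\dbar v_i|_{X'_s},\qquad \varphi_{i\jbar}=g_{I\bar J}\,v_i^I\,\ovl{v_j^J},
\]
where the $a_i^\alpha$ are determined by
\begin{equation}\label{horizontal}
g_{i\bar\beta}+a_i^\alpha g_{\alpha\bar\beta}=0 .
\end{equation}
For $\psi\in E_s$, the cup product is the $(n-1,1)$-form $A_i\cup\psi=\dl_{\bar\beta}a_i^\alpha\,d\bar z^\beta\wedge(\dl_\alpha\lrcorner\,\psi)$. Finally, $\Box$ is the $\dbar$-Laplacian on $\LL$-valued forms on $X'_s$.

\begin{theorem}[Naumann]\label{main}
The $L^2$-metric on $E$ is smooth, the forms $A_i\cup\psi^k$ are square integrable, and the curvature tensor of $E$ is
\begin{equation}\label{formula}
R^{\bar lk}_{i\jbar}(s)=\int_{X'_s}\varphi_{i\jbar}\,(\psi^k\cdot\ovl{\psi^l})\,dV+\ip{(\Box+1)^{-1}(A_i\cup\psi^k)}{A_j\cup\psi^l}.
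\end{equation}
If $\omega_{\X'}$ is semipositive, then $E$ is Nakano semipositive. If $\omega_{\X'}$ is positive, then $E$ is Nakano positive.
\end{theorem}

\begin{remark}
In \cite{Na20} the order $k$ is taken as large as needed (Section 3.2 there). The map in (b) is called Fr\'echet differentiable, and this is used as $C^\infty$ dependence on $s$ (Section 3.5 there). It has to be read in this way, because with only one derivative the theorem fails.

To see this, take a constant family over a disc with $\DD\ne\emptyset$ and a constant section $\psi\neq0$. Choose nonzero test functions $b_\nu\ge0$ on the open fiber with locally finite supports and $\sum\|b_\nu\|_{k,\alpha}$ small. Put $m_\nu=\int b_\nu|\psi|^2dV$, $N_\nu=\nu+\nu/m_\nu$ and $w=\sum N_\nu^{-1}(1-\cos(N_\nu\operatorname{Re}s))\,b_\nu$. Then $w$ is smooth on $\X'$ and of class $C^1$ as a map into $\Cka$. For the metric $e^wh$, the even function $H=\|\psi\|^2$ satisfies $H(s_\nu)-H(0)\ge2m_\nu/N_\nu\ge2\nu s_\nu^2/\pi^2$ at $s_\nu=\pi/N_\nu\to0$. So $H$ is not of class $C^2$.
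\end{remark}

\section{Preparations}

In an adapted chart, let $e_{\LL}$ be a holomorphic frame of $\LL$. Put $dz=dz^1\wedge\dots\wedge dz^n$ and $d\lambda=\mi^{n^2}dz\wedge d\bar z$. Then $\mathbf e=(z^1\cdots z^r)^{-1}dz\otimes e_{\LL}$ is a frame of $\K$. We use the same letter for a section of $\K$ and for its coefficient in this frame. The poles of $\mathbf e$ cancel the factors $\|\sigma_a\|^2$ in (a), so
\begin{equation}\label{weight}
(\psi\cdot\ovl\chi)\,dV=\psi\,\ovl\chi\,\wt,\qquad
\Phi=u-\sum_a\log\log^2\|\sigma_a\|^2+\Phi_0,
\end{equation}
where $\Phi_0$ is smooth across $\DD$. On $\X'$ we have $g_{I\bar J}=\dl_I\dl_{\bar J}\Phi$.

\subsection{Quasi-coordinates and logarithmic growth}

Put $\xi_\alpha=z^\alpha\dl_\alpha$ (no sum) for $\alpha\le r$, and $\xi_I=\dl_I$ for all other indices. These fields form a holomorphic frame of $T_\X(-\log\DD)$. Let $\ell=1+\sum_{\alpha\le r}\bigl|\log|z^\alpha|\bigr|$. Every power of $\ell$ is locally integrable with respect to $d\lambda$ and independent of $s$. The following growth condition is in the spirit of Mumford \cite{Mu77}.

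\begin{definition}
A function that is smooth off $\DD$ belongs to $\M^p$ if its derivatives of orders $0,\dots,p$ along the $\xi_I$ and $\bar\xi_I$ are $O(\ell^N)$ for some $N$, locally on $\X$. On a single fiber we make the same definition with the $\xi_\alpha$ and $\bar\xi_\alpha$.
\end{definition}

The class $\M^p$ is an algebra closed under conjugation, and $\xi_I,\bar\xi_I$ map it to $\M^{p-1}$.

We get the same class if we differentiate along all smooth vector fields tangent to $\DD$. Indeed, a smooth function vanishing on $\{z^\alpha=0\}$ is a smooth combination of $z^\alpha$ and $\bar z^\alpha$. So in the frame $\xi_I,\bar\xi_I$, such a field has coefficients in the algebra generated by the smooth functions and the $(\bar z^\alpha/z^\alpha)^{\pm1}$ with $\alpha\le r$. This algebra lies in every $\M^p$. Moreover, $\ell$ is comparable to $1+|\log\operatorname{dist}(\cdot,\DD)|$ near $\DD$. Hence $\M^p$ is independent of the chart and is preserved by the trivialisation in (b).

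\begin{lemma}\label{growth}
The functions $\Phi$ and $e^{-\Phi}$ lie in $\M^4$. On each fiber, the entries of $\Gamma=(\xi_\alpha\bar\xi_\beta\Phi)$ and of $\Gamma^{-1}$ lie in $\M^2$, and so do the coefficients of $v_i$ in the frame $\xi_I$.
\end{lemma}

\begin{proof}
The $\Cka$-norm bounds all derivatives of order at most $k$ in the quasi-coordinates $w$. For $\alpha>r$ these are ordinary coordinates. For $\alpha\le r$ they are given by
\[
z^\alpha=\exp\Bigl(t_\alpha\frac{w^\alpha+1}{w^\alpha-1}\Bigr),\qquad\text{so that}\qquad
\xi_\alpha=-\frac{(w^\alpha-1)^2}{2t_\alpha}\frac{\dl}{\dl w^\alpha},
\]
with $|w^\alpha|<3/4$ and parameters $t_\alpha\ge1$. The last coefficient and its derivatives are bounded uniformly in $t_\alpha$. So (b) shows that $u$ is locally bounded on $\X$ and lies in $\M^4$. The function $\log\|\sigma_a\|^2$ is either smooth or differs from some $\log|z^\alpha|^2$ by a smooth function. It therefore lies in every $\M^p$, and it is locally bounded away from $0$. The first claim now follows from \eqref{weight}.

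Consequently $\xi_I\bar\xi_J\Phi\in\M^2$. The matrix $\Gamma$ represents $\omega_s$ in the frame $\xi_\alpha$, so (c) gives $\Gamma\ge c\,\ell^{-2}\operatorname{Id}$ with $c>0$. By Cramer's rule, $\Gamma^{-1}$ has entries in $\M^2$. If $v_i=\xi_i+b^\alpha\xi_\alpha$, then \eqref{horizontal} reads $b^\alpha\Gamma_{\alpha\bar\beta}=-\xi_i\bar\xi_\beta\Phi$. Thus $b^\alpha\in\M^2$.
\end{proof}

\subsection{$L^2$-integrable forms}

\begin{proposition}\label{smooth}
The space $E_s$ consists exactly of the square integrable holomorphic $\LL$-valued $n$-forms on $X'_s$. The $L^2$-metric on $E$ is smooth.
\end{proposition}

\begin{proof}
Locally $c\le e^{-\Phi}\le C\ell^N$ with $c>0$. By the upper bound, the elements of $E_s$ are square integrable. By the lower bound, the coefficient of a square integrable holomorphic form is locally in $L^2(d\lambda)$. Its Laurent series then has no polar part, so the form lies in $E_s$.

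In the trivialisation, $H^{\bar lk}(s)$ is the integral over a fixed compact manifold of $e^{-u}\prod_a\log^2\|\sigma_a\|^2$ times a form that is smooth in all variables. The $s$-derivatives of $u$ of every order are locally bounded by (b). Those of $\log\|\sigma_a\|^2$ are $O(\ell^N)$, since they are taken along smooth fields tangent to $\DD$. Hence we may differentiate under the integral sign any number of times (compare \cite[Section 2]{CGP22}).
\end{proof}

\subsection{Fiber integrals and divergences}

Let $Y=Y^I\dl_I\otimes d\lambda$ be a $(1,0)$-vector field on $\X'$ with values in the relative $(n,n)$-forms. The base coordinates identify these forms with forms of top degree on $\X'$. So the divergence $\dv Y=\dl_IY^I\,d\lambda$ and the base components $Y^id\lambda$ are globally defined.

\begin{lemma}\label{divergence}
If the coefficients of $Y$ in the frame $\xi_I\otimes d\lambda$ lie in $\M^1$, then
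\[
\int_{X'_s}\dv Y=\dl_i\int_{X'_s}Y^i\,d\lambda .
\]
\end{lemma}

\begin{proof}
Both sides are additive in $Y$. By a partition of unity on $\X$, we may assume that $Y$ vanishes outside a compact subset of an adapted chart. Each $Y^i$, its first $s$-derivatives and each summand of $\dl_\alpha Y^\alpha$ are $O(\ell^N)$. Dominated convergence gives $\dl_i\int Y^id\lambda=\int\dl_iY^id\lambda$. Each summand of $\dl_\alpha Y^\alpha$ has integral zero, by Fubini's theorem and Stokes' theorem in the variable $z^\alpha$. Indeed, a boundary term occurs only for $\alpha\le r$, and on $|z^\alpha|=\varepsilon$ it is $O(\varepsilon^2|\log\varepsilon|^N)$.
\end{proof}

\subsection{The resolvent on the open fibers}

We quote three standard facts about forms with values in a hermitian holomorphic line bundle on a complete K\"ahler manifold with K\"ahler form $\omega$. See \cite[Section 3.3]{MM07} for the first two and \cite[Chapter VII, \S1]{De12} for the third.
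\begin{itemize}
\item[(F1)] Test forms, that is, smooth forms with compact support, are dense for the graph norm in the domain $\{\gamma\in L^2:\dbar\gamma\in L^2\}$ of $\dbar$.
\item[(F2)] The Laplacian is essentially self-adjoint on test forms, and its closure is $\dbar\dbar^*+\dbar^*\dbar\ge0$ with the natural domain. In particular, if $c>0$ and an $L^2$-form is annihilated by $\Box+c$ in the sense of distributions, then it is zero.
\item[(F3)] We have $[\dbar^*,\omega\wedge\cdot\,]=\mi\dl$, where $\dl$ is the $(1,0)$-part of the Chern connection.
\end{itemize}

\begin{lemma}\label{resolvent}
Let $\eta$ be a square integrable, $\dbar$-closed, primitive $\LL$-valued $(n-1,1)$-form on $X'_s$. Put $\zeta=(\Box+1)^{-1}\eta$ and $\gamma=\dbar^*\zeta$. Then $\zeta$ is primitive and $\eta-\dbar\gamma=\zeta$.
\end{lemma}

\begin{proof}
The curvature form of $\LL$ on $X'_s$ is $\omega_s$. So (F3) gives $[\Box,\omega_s\wedge\cdot\,]=\mi(\dbar\dl+\dl\dbar)=\omega_s\wedge\cdot\,$. Taking formal adjoints, we get $\Lambda\Box=(\Box+1)\Lambda$, where $\Lambda$ is the adjoint of $\omega_s\wedge\cdot\,$. Therefore
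\[
(\Box+2)\Lambda\zeta=\Lambda\eta=0,\qquad(\Box+1)\dbar\zeta=\dbar\eta=0
\]
as distributions. Both $\Lambda\zeta$ and $\dbar\zeta$ are in $L^2$, so they vanish by (F2). Hence $\eta-\zeta=\Box\zeta=\dbar\gamma$.
\end{proof}

\section{Computation of the curvature}

\subsection{Setup}

Fix $s_0\in S$, write $X'=X'_{s_0}$, and shrink $S$ as needed. Both sides of \eqref{formula} are tensors. We may therefore take the frame $\{\psi^k\}$ to be normal at $s_0$, so that $dH^{\bar lk}=0$ and $R^{\bar lk}_{i\jbar}=-\dl_{\jbar}\dl_iH^{\bar lk}$ at this point.

\begin{definition}
A smooth section $U=U^I\dl_I\otimes\mathbf e$ of $T_\X\otimes\K$ over $\X'$ is \emph{admissible} if its coefficients in the frame $\xi_I\otimes\mathbf e$ lie in $\M^2$, and each base component $U^i$ is a linear combination of the $\psi^k$ with constant coefficients.
\end{definition}

We need two kinds of fields along $X'$:
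\begin{itemize}
\item the \emph{horizontal fields} $v_i\otimes\psi^k$;
\item the \emph{test fields} $\theta=\theta^\alpha\dl_\alpha\otimes\mathbf e$, which are smooth with compact support in $X'$.
\end{itemize}
Both extend from $X'$ to admissible fields. In each adapted chart, take the base part to be $\dl_i\otimes\psi^k$ or $0$ respectively, and extend the remaining coefficients so that they do not depend on $s$. Then glue by a partition of unity. Gluing leaves the base components unchanged, and the growth condition holds by Lemma \ref{growth}. We keep the same names for the extensions.

For admissible $U$ put
\[
\delta U=e^{\Phi}\dl_I(e^{-\Phi}U^I).
\]
This is a section of $\K$ over $\X'$, because for every local holomorphic section $\chi$ of $\K$ we have
\begin{equation}\label{delta}
\dv(U\ovl\chi\,\wt)=\delta U\,\ovl\chi\,\wt .
\end{equation}
If $U=y^I\xi_I\otimes\mathbf e$, then $\delta U=\xi_Iy^I-y^I\xi_I\Phi+\sum_{\alpha\le r}y^\alpha$. So $\delta U$ lies in $\M^1$ and is square integrable on the fibers. For admissible $U$ and $W$ we set
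\[
R(U,W)=-\dl_{\jbar}\dl_i\ip{U^i}{W^j}\big|_{s_0},\qquad
G(U,W)=\int_{X'}g_{I\bar J}\,U^I\ovl{W^J}\,\wt .
\]
Thus $R$ is the curvature tensor evaluated on the base components. The integral $G$ converges because its integrand lies in $\M^0$.

\subsection{Cup product}

On $X'$, contraction is a holomorphic isometry $T_{X'}\otimes\K\cong\Omega^{n-1}_{X'}\otimes\LL$. It identifies test fields with test forms of type $(n-1,0)$. The base components of an admissible field $U$ are holomorphic, so its $\dbar$-derivative along $X'$ becomes a $\dbar$-closed $(n-1,1)$-form
\[
\dbar U=\dl_{\bar\beta}U^\alpha\,d\bar z^\beta\wedge(\dl_\alpha\lrcorner\,\mathbf e).
\]
This form is square integrable, because its coefficients $\bar\xi_\beta y^\alpha$ in the logarithmic frame, the matrices $\Gamma^{\pm1}$ and the weight $e^{-\Phi}$ are all $O(\ell^N)$. For a horizontal field we get $\dbar(v_i\otimes\psi^k)=A_i\cup\psi^k$.

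For any form $\eta=\eta^\alpha_{\bar\beta}\,d\bar z^\beta\wedge(\dl_\alpha\lrcorner\,\mathbf e)$ we have
\[
\omega_{s_0}\wedge\eta=\mi\,g_{\alpha\bar\kappa}\eta^\alpha_{\bar\beta}\;d\bar z^\kappa\wedge d\bar z^\beta\wedge\mathbf e .
\]
Let $\tau$ be the pointwise isometry that transposes the tensor $g_{\alpha\bar\kappa}\eta^\alpha_{\bar\beta}$. Then $\eta$ is primitive if and only if $\tau\eta=\eta$. Differentiating \eqref{horizontal} gives
\[
g_{\alpha\bar\kappa}\,\dl_{\bar\beta}a_i^\alpha=-v_i(\dl_{\bar\beta}\dl_{\bar\kappa}\Phi),
\]
which is symmetric in $\beta$ and $\kappa$. So $A_i\cup\psi^k$ is primitive.

\subsection{The basic identity}

The next statement is a polarised form of Berndtsson's formula \cite[(2.1)]{Be11} on the open fibers. We prove it by the commutator computation familiar from H\"ormander's $L^2$-estimates \cite{Ho65}.

\begin{proposition}\label{basic}
Let $U$ and $W$ be admissible. On $X'$, the form $\delta U$ is orthogonal to $E_{s_0}$, and
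\begin{equation}\label{identity}
R(U,W)=G(U,W)+\ip{\tau\dbar U}{\dbar W}-\ip{\delta U}{\delta W}.
\end{equation}
\end{proposition}

\begin{proof}
We apply Lemma \ref{divergence} to three fields. Their coefficients in the frame $\xi_I\otimes d\lambda$ are sums of products of elements of $\M^1$.

First take $Y=U\ovl\chi\,\wt$, where $\chi$ is a constant combination of the $\psi^k$. By \eqref{delta}, for all $s$,
\begin{equation}\label{first}
\ip{\delta U}{\chi}=\dl_i\ip{U^i}{\chi}.
\end{equation}
The right side vanishes at $s_0$, which proves the orthogonality.

Next take $Y=W\,\ovl{\delta U}\,\wt$ and conjugate the result. Together with \eqref{first} for $\chi=W^j$, this gives at $s_0$
\begin{equation}\label{second}
-R(U,W)=\dl_{\jbar}\ip{\delta U}{W^j}=\ip{\delta U}{\delta W}+\int_{X'}(\dl_{\bar J}\delta U)\,\ovl{W^J}\,\wt .
\end{equation}

Finally take $Y^I=(\dl_{\bar J}U^I)\,\ovl{W^J}e^{-\Phi}$. Its base components are zero. Since
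\[
e^{\Phi}\dl_I(e^{-\Phi}\dl_{\bar J}U^I)=\dl_{\bar J}\delta U+g_{I\bar J}U^I,
\]
we obtain
\begin{equation}\label{third}
0=\int_{X'}(\dl_{\bar J}\delta U)\,\ovl{W^J}\,\wt+G(U,W)+\int_{X'}\dl_{\bar J}U^I\;\ovl{\dl_{\bar I}W^J}\,\wt .
\end{equation}
Only fiber indices contribute to the last integral, because $U^i$ and $W^j$ are holomorphic. In coordinates that are orthonormal at a given point, $\tau$ transposes the matrix $(\dl_{\bar\beta}U^\alpha)$. So this integral equals $\ip{\tau\dbar U}{\dbar W}$. Subtracting \eqref{second} from \eqref{third} gives \eqref{identity}.
\end{proof}

\subsection{Main part of the computation}

\begin{proof}[Proof of Theorem \ref{main}]
We have already shown that the metric is smooth and that the cup products are square integrable. Consider the horizontal fields $U=v_i\otimes\psi^k$ and $W=v_j\otimes\psi^l$, and put
\[
\zeta=(\Box+1)^{-1}\dbar U,\qquad\gamma=\dbar^*\zeta .
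\]
By (F1) there are test fields $\gamma_\nu$ with $\gamma_\nu\to\gamma$ and $\dbar\gamma_\nu\to\dbar\gamma$ in $L^2$. The fields $U_\nu=U-\gamma_\nu$ are admissible and have the same base components as $U$. By Lemma \ref{resolvent},
\[
\dbar U_\nu\to\zeta\quad\text{in }L^2,\qquad\tau\zeta=\zeta .
\]
By \eqref{horizontal}, horizontal fields are $G$-orthogonal to test fields. On test fields, $G$ is the $L^2$-product. We now insert three pairs into \eqref{identity}.

The pair $(U_\nu,U_\nu)$ gives
\[
\|\delta U_\nu\|^2=G(U,U)+\|\gamma_\nu\|^2+\ip{\tau\dbar U_\nu}{\dbar U_\nu}-R(U,U).
\]
So the sequence $\delta U_\nu$ is bounded in $L^2$.

For a test field $\theta$ we have $R(U_\nu,\theta)=0$. Hence the pair $(U_\nu,\theta)$ gives
\[
\ip{\delta U_\nu}{\delta\theta}=-\ip{\gamma_\nu}{\theta}+\ip{\tau\dbar U_\nu}{\dbar\theta}
\;\longrightarrow\;-\ip{\dbar^*\zeta}{\theta}+\ip{\zeta}{\dbar\theta}=0 .
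\]
A square integrable $(n,0)$-form that is orthogonal to every $\delta\theta=e^\Phi\dl_\alpha(e^{-\Phi}\theta^\alpha)$ solves the Cauchy-Riemann equations weakly, so it lies in $E_{s_0}$ by Proposition \ref{smooth}. Thus $E_{s_0}$ and the $\delta\theta$ together span a dense subspace of $L^2$. Since the $\delta U_\nu$ are bounded and orthogonal to $E_{s_0}$, it follows that $\delta U_\nu\to0$ weakly.

The pair $(U_\nu,W)$ now gives
\begin{align*}
R^{\bar lk}_{i\jbar}(s_0)=R(U_\nu,W)&=G(U,W)+\ip{\tau\dbar U_\nu}{\dbar W}-\ip{\delta U_\nu}{\delta W}\\
&\longrightarrow\int_{X'}\varphi_{i\jbar}\,(\psi^k\cdot\ovl{\psi^l})\,dV+\ip{\zeta}{A_j\cup\psi^l}.
\end{align*}
This is \eqref{formula}.

For the last assertions, let $\chi^i=c^i_k\psi^k\in E_{s_0}$ and $\eta=A_i\cup\chi^i$. Then \eqref{formula} yields
\[
R^{\bar lk}_{i\jbar}\,c^i_k\,\ovl{c^j_l}=\int_{X'}\varphi_{i\jbar}\,\chi^i\,\ovl{\chi^j}\,\wt+\ip{(\Box+1)^{-1}\eta}{\eta}.
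\]
The second term is nonnegative. The matrix $(\varphi_{i\jbar})$ is the Gram matrix of the linearly independent vectors $v_i$ with respect to $\omega_{\X'}$. So the first term is nonnegative if $\omega_{\X'}\ge0$. It is positive if $\omega_{\X'}>0$ and some $\chi^i$ is nonzero.
\end{proof}

\end{document}
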